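# A short self-contained proof of the Dye–Kauffman minimality criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dye and Kauffman used the surface bracket to certify that a virtual knot is drawn on a surface of least genus. The topological difficulty in their argument lies in Kuperberg's uniqueness theorem, which they quote. We prove their criterion, including Kuperberg's theorem, in about a page. The main step is to lift a diagram with the fewest crossings to a covering space. We also derive their non-classicality theorem for single virtualizations from one formula. Finally, we show that the printed hypothesis of the criterion must be imposed on every decomposition of the surface into tori: for just one decomposition, the unknot is a counterexample.

## 1. Statements and previous work

Surfaces are closed and oriented unless they are covering spaces or subsurfaces. They may be disconnected, and genus means total genus.

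A *representation* is a link $K\subset F\times\mathbb R$ meeting every component, up to isotopy and orientation-preserving diffeomorphism of $F$. A *diagram of $K$* is a generic projection to $F$, with crossing information, of any link isotopic to $K$.

A *cancellation curve* is a simple closed curve $c$ that misses some diagram $D$ of $K$ and does not bound a disc missing $D$. To *destabilize*, cut $F$ along $c$, cap off with two discs, and discard any component missing $D$. A representation is *minimal* if it has no cancellation curve.

*Virtual links* are representations modulo destabilization and its inverse [CKS, Ku]. The *virtual genus* is the least genus of a representation. Classical links have virtual genus zero.

A *state* $s$ of $D$ is the system of circles obtained by smoothing every crossing. Let $\sigma(s)$ be the number of $A$-smoothings minus the number of $B$-smoothings, and put $d=-A^2-A^{-2}$. The *surface bracket* is
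$$\langle D\rangle=\sum_s A^{\sigma(s)}d^{|s|}\,[s].$$
Here $|s|$ counts the circles that bound discs, and $[s]$ is the isotopy class of the system of remaining circles. A curve *survives* if it belongs to a system with non-zero coefficient in $\langle D\rangle$.

The *homological bracket* is the coarser sum that records each circle's homology class up to sign and replaces each null-homologous circle by $d$.

**Theorem A** (the minimality criterion, [DK, Theorem 2.4]). *Let $K$ be a knot in $F\times\mathbb R$, with $F$ of genus $g$. If the surviving curves span $H_1(F;\mathbb Q)$, then $(F,K)$ has no cancellation curve and its virtual genus is $g$.*

*The virtual genus is also $g$ if $K$ is a link and the classes surviving in its homological bracket span $H_1(F;\mathbb Q)$.*

Dye and Kauffman allow coefficients to be collected by isotopy or by homology. The first assertion covers both, since a class that survives the coarser collection is the class of a surviving curve.

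Their printed hypothesis refers to a decomposition $F=T_1\#\cdots\#T_g$. Section 5 shows that, imposed on every decomposition, it is equivalent to spanning. Imposed on only one, it makes the statement false in genus two. Spanning is also what they verify for single virtualizations and, modulo 2, for Kishino's knot. Spanning modulo 2 implies spanning over $\mathbb Q$.

**Theorem B** ([DK, Theorem 3.3 and the end of §3]). *Let $T$ be a classical four-ended tangle whose bracket expansion has coefficients $\alpha,\beta$ on the two crossingless tangles. Suppose $\alpha\beta\ne0$. Close $T$ with either a virtualized crossing (a crossing flanked by two virtual crossings) or a single virtual crossing. The resulting link has virtual genus one, so it is non-classical and non-trivial.*

The passage from "no cancellation curve" to "least genus" in [DK] rests on the following result, which we prove rather than quote.

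**Theorem K** (Kuperberg [Ku]). *Every virtual link has a unique minimal representation, and this representation has least genus.*

### Previous proofs

Dye and Kauffman combine Theorem K with a case analysis of coprime integers. Their criterion is restated in [CDP, §8.1], where a symplectic rank of the surface bracket is also studied. Kauffman [Ka2] treats a family of single virtualizations with his extended bracket.

Kuperberg proves Theorem K by comparing two destabilizing annuli in the link complement and simplifying their intersection by three-dimensional cut-and-paste. Chernov and Sadykov [CS] prove a Legendrian analogue with covering spaces. They use geodesics to move the link off two cancellation curves at once, and then perform surgery on those curves.

### What is new

The proof of Theorem K below never compares two curves or two annuli. Instead, one diagram with the fewest crossings gives a common descendant of all destabilizations. Apart from standard facts about isotopies, it uses only homotopy lifting and the classification of surfaces with cyclic fundamental group.

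The cover is that of [CS], and the closing induction is Kuperberg's. The observation that lifting deletes crossings underlies the projections of Manturov [Ma] and Boden–Rushworth [BR]. Those papers use Theorem K as an input, whereas here the observation proves it.

The proof of Theorem B avoids Theorem K altogether by pairing the bracket with itself. It is related to Miller's description [Mi] of the arrow polynomial, which pairs state curves with the link.

I have not found these two arguments, or the counterexample of Section 5, in the literature. I claim no novelty for the linear algebra in Section 3.

## 2. Proof of Theorem K

A *descendant* of a representation is the result of zero or more destabilizations.

For a diagram $E$ of $(F,K)$, let $\widehat E$ be the representation obtained by capping off a regular neighbourhood of $E$ with discs. It is a descendant of $(F,K)$: destabilize along the boundary circles of the neighbourhood in turn, skipping those that already bound empty discs.

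**Lemma.** *Let $E$ be a diagram of $K$ on $F$ with the fewest crossings. Then $\widehat E$ is a descendant of every destabilization of $(F,K)$.*

*Proof.* Let $c$ be a cancellation curve missing a diagram $D$, and let $F_c$ be $F$ cut along $c$ and capped. We keep any empty component for now; it plays no role.

*Step 1: a cover.* Let $Q$ be the cover of the component containing $c$ that corresponds to the subgroup generated by $c$. It is an open annulus, unless $c$ bounds a disc, in which case it is a plane or a sphere. The curve $c$ lifts homeomorphically to a circle $\tilde c$ that cuts $Q$ into two pieces, each a disc or a once-punctured disc.

Cut the covering space $F\sqcup Q$ of $F$ along $c$ and $\tilde c$, and reglue crosswise. The result is a covering
$$p:W\to F.$$
The two pieces of $Q$ now cap off $F$ cut along $c$. Thus $W$ is $F_c$ minus at most two points, and $p$ is the identity near $D$.

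*Step 2: lift.* Lift an isotopy of links from $D$ to $E$ through $p\times\mathrm{id}_{\mathbb R}$, starting at $D\subset W$. A lift of an embedding is an embedding, so we obtain an isotopy in $W\times\mathbb R$. It ends at a diagram $E'$ of the destabilized link, with $p(E')=E$. Distinct crossings of $E'$ map to distinct crossings of $E$, with the same over- and under-strands.

*Step 3: no crossing is lost.* We claim that $K$ has a diagram on $F$ with as many crossings as $E'$.

- If $c$ bounds no disc, both caps are punctured. Then $W$ is diffeomorphic to $F\setminus c$ by a map that is the identity near $D$. This map carries the lifted isotopy into $F\times\mathbb R$, and so carries $E'$ to a diagram of $K$.
- If $c$ bounds a disc, $K$ is the split union of a link $K_1$ and a link $K_2$ in a ball. Then $E'\subset F_c=F\sqcup S^2$ consists of a diagram of each. Redraw the second in a small disc missing the first, on the component containing $c$.

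By the choice of $E$, every crossing of $E$ therefore comes from a crossing of $E'$. So $p$ is injective on the compact set $E'$. Being a local diffeomorphism, it is injective on a neighbourhood of $E'$. Hence $\widehat E=\widehat{E'}$, and $\widehat{E'}$ is a descendant of the given destabilization. ∎

*Proof of Theorem K.* Every destabilization lowers the non-negative integer
$$\operatorname{genus}(F)+|\pi_0K|-|\pi_0F|,$$
so minimal descendants exist. We show by induction on this integer that the minimal descendant is unique.

This is clear if $(F,K)$ is minimal. Otherwise, by induction and the Lemma, every destabilization of $(F,K)$ has the same unique minimal descendant, namely that of $\widehat E$. This completes the induction.

The minimal descendant is therefore unchanged by destabilization, so it depends only on the virtual link. It has least genus because destabilization never raises genus. ∎

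## 3. Proof of Theorem A

Kauffman's local computation [Ka1] applies on any surface. It shows that $\langle D\rangle$ is unchanged by the second and third Reidemeister moves and is multiplied by $-A^{\pm3}$ by the first. So all diagrams of $K$ have the same surviving curves, up to isotopy.

Suppose some diagram of $K$ misses a non-separating curve $c$. Then all its states miss $c$, so $\gamma\cdot c=0$ for every surviving $\gamma$. This is impossible, because these classes span, $[c]\neq0$, and the intersection form is non-degenerate. Therefore:

$$\text{every diagram of }K\text{ meets every non-separating simple closed curve.}\tag{$*$}$$

Let $K$ be a knot. A separating cancellation curve would have the diagram on one side. The other side is not a disc, so it would contain a non-separating curve, contrary to $(*)$. Thus $(F,K)$ is minimal, and its virtual genus is $g$ by Theorem K.

For the assertion about links, follow a sequence of destabilizations to the minimal representation. A step that preserves genus cuts along a separating curve. It preserves $H_1$ and the homological bracket, and hence the spanning hypothesis. A step that lowers genus requires a non-separating curve missing a diagram, either the cutting curve or a curve in the discarded part. This contradicts $(*)$. So the minimal representation has genus $g$. ∎

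## 4. Proof of Theorem B

This proof does not use Section 2. Put $w(s)=A^{\sigma(s)}d^{\|s\|}$, where $\|s\|$ counts all circles of $s$. Summing over ordered pairs of states, define
$$P(D)=\sum_{s,t}w(s)\,w(t)\sum_{\gamma\in s,\ \delta\in t}|\gamma\cdot\delta|.$$

This is a quadratic form evaluated on $\langle D\rangle$, so Reidemeister moves change it only by powers of $A^6$. Destabilization does not change it, since the algebraic intersection numbers can be computed in a neighbourhood of $D$. On a sphere it is zero. Hence $P(D)\ne0$ implies that the link is non-classical.

It remains to draw both links on the torus $\mathbb R^2/\mathbb Z^2$ and compute $P$.

*A virtualized crossing.* The two flanking virtual crossings reverse the cyclic order of the four ends of the crossing. So the link is drawn by placing $T$ at $(0,0)$ and the crossing at $(\frac12,\frac12)$, and joining them by the four diagonal segments.

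Expand $T$ and the crossing. Of the four terms:

- one is a pair of horizontal circles, with coefficient $A^{\pm1}\alpha$;
- one is a pair of vertical circles, with coefficient $A^{\mp1}\beta$;
- the other two are single circles bounding discs.

Thus $P=8d^4\alpha\beta\ne0$.

*A virtual crossing.* Place $T$ at $(0,0)$ and join its opposite ends horizontally and vertically around the torus. The two terms are single circles of classes $(1,1)$ and $(1,-1)$, with coefficients $\alpha$ and $\beta$ in some order. Their intersection number is $\pm2$, so $P=4d^2\alpha\beta\neq0$. ∎

In the first case, the crossing may be replaced by any classical tangle with coefficients $\alpha',\beta'$. Then $P=8d^4\alpha\beta\alpha'\beta'$, which also gives the two-tangle extension stated in [DK, §3].

## 5. The printed hypothesis

This section only compares statements; the proofs above do not depend on it.

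Given $F=T_1\#\cdots\#T_g$, let $p_k:H_1(F)\to H_1(T_k)$ be induced by collapsing the other summands. The hypothesis printed in [DK, Theorem 2.4] is:

> (H) For each $k$ there are surviving curves $\gamma,\delta$ with $p_k[\gamma]\cdot p_k[\delta]\ne0$.

For $g=1$, this says exactly that the surviving curves span. For higher genus we use two standard facts [FM, Chapter 6]. Every primitive class is represented by a non-separating simple closed curve, and every symplectic automorphism of $H_1(F;\mathbb Z)$ is induced by a diffeomorphism.

**Condition (H) for every decomposition is equivalent to spanning.** If the surviving classes span, their projections span each $H_1(T_k;\mathbb Q)$, so (H) holds. If they do not span, some primitive class is orthogonal to all of them. Choose a decomposition in which this class is the meridian of $T_1$. All projections to $T_1$ are then multiples of that meridian, so (H) fails.

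**Condition (H) for one decomposition is not enough.** Let $g=2$, with standard classes satisfying $m_k\cdot l_k=1$. The pairs
$$(m_1+m_2,\ l_1),\qquad(l_1-l_2,\ m_2)$$
form a symplectic basis. So there are disjoint simple closed curves $a,b$ with $[a]=m_1+m_2$ and $[b]=l_1-l_2$.

Join $a$ to $b$ by a band with a half-twist. This gives a knot diagram with one crossing. Its two states are $a\sqcup b$ and the untwisted band sum $e$, where $[e]=[a]\pm[b]$. Their coefficients are $A$ and $A^{-1}$ in some order, so both survive. Moreover,
$$p_1[a]\cdot p_1[e]=\pm1,\qquad p_2[a]\cdot p_2[e]=\mp1.$$

Thus (H) holds. Yet a parallel copy of $a$, on the side away from the band, is a cancellation curve. Indeed, the diagram has one crossing and lies in a pair of pants, so it represents the virtual unknot.
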